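\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbf D}
\newcommand{\B}{\mathcal B}
\newcommand{\Sand}{\mathcal S}
\newcommand{\w}{\mathfrak w}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title{Matrix-tree multijections from a single determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDonough used a periodic tiling of $\R^n$ by parallelepipeds to map the
sandpile group of an integer matrix $(I_r\ M)$ onto its set of bases, so that
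a basis of multiplicity $m$ has exactly $m^2$ preimages. We give a short proof
of this theorem. The Fourier transforms of the parallelepipeds add up to one
$n\times n$ determinant. At a nonzero point of the dual lattice, this
determinant vanishes because the point itself, with some signs changed, is a
left null vector. The same computation proves the signed tiling theorem of
Doolittle and McDonough.
\end{abstract}

\maketitle

\section{Introduction}

By Kirchhoff's matrix-tree theorem, a connected graph has as many spanning
trees as its \textit{sandpile group} has elements. Both objects make sense for
any integer matrix $D=(I_r\ M)$. The trees become a set $\B(D)$ of
\textit{bases}, each with a \textit{multiplicity} $m(B)$, and there is again a
sandpile group $\Sand(D)$. They are related by a theorem of Duval, Klivans,
and Martin~\cite[Theorem~8.1]{DKM}, which we quote in the form given
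in~\cite{McD}.

\begin{theorem}[Sandpile matrix-tree theorem]\label{thm:mtt}
\[|\Sand(D)|=\sum_{B\in\B(D)}m(B)^2.\]
\end{theorem}

When every multiplicity is $1$, Backman, Baker, and Yuen~\cite{BBY} realized
this equality by geometric bijections. McDonough~\cite{McD} treated arbitrary
multiplicities. He attached a parallelepiped $P(B)\subset\R^n$ to each basis,
showed that these parallelepipeds together tile $\R^n$ periodically, and
obtained a map $f_\w:\Sand(D)\to\B(D)$ from each generic direction $\w$. His
main theorem~\cite[Theorem~6.10]{McD} says that $f_\w$ is a
\textit{multijection}: the fiber over $B$ has $m(B)^2$ elements.

The proof in~\cite{McD} has several stages. Overlaps are excluded by an
orthogonality argument with four cases, first for the parallelepipeds and then
for their translates. Gaps are excluded by a comparison of volumes, which
takes Theorem~\ref{thm:mtt} as an input, and a closure argument. Boundary
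points are then treated separately, and the fibers are counted with a lemma
from Ehrhart theory. Doolittle and McDonough~\cite{DM} later proved a more
general \textit{signed} tiling theorem by a longer argument, which follows a
moving point across the facets of the tiles. Tilings of a similar kind appear
earlier in the study of quasicrystals, as the \textit{oblique tilings} of
Oguey, Duneau, and Katz~\cite{ODK}.

Our main result is a new proof of McDonough's theorem
(Theorem~\ref{thm:main}), for every $D$ and every admissible $\w$, including
the fact that $f_\w$ is well defined. It rests on
Proposition~\ref{prop:key}: the Fourier transforms of the $P(B)$ are the terms
in the expansion of one determinant, and at the relevant frequencies its matrix
has an explicit null vector. This excludes gaps and overlaps at once, without
ever comparing two parallelepipeds. One counting lemma, applied to two
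lattices, then shows that $f_\w$ is well defined and gives the size of its
fibers. Beyond calculus and linear algebra, we use only the uniqueness theorem
for Fourier series. In particular, we do not assume Theorem~\ref{thm:mtt}.

The Fourier criterion for lattice tilings is classical
(see~\cite[Section~1.2.1]{KolSurvey}). The closest use of it that we know is
Kolountzakis's work on notched and extended cubes~\cite{KolCubes}, which are
differences or unions of two boxes. Doolittle and McDonough also mention an
analytic perspective on their tilings, which they credit to Ivanov and Robins,
so we claim no priority for the idea of trying Fourier analysis here. To our
knowledge, the determinant formula and its null vector are new.

In Section~\ref{sec:notation}, we fix notation. In
Section~\ref{sec:background}, we define the sandpile group and prove the
counting lemma. In Section~\ref{sec:tile}, we compute the Fourier transform of
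the tile, and in Section~\ref{sec:multi}, we deduce the main theorem. In
Section~\ref{sec:signed}, we apply the same computation to signed tilings. We
end with a question in Section~\ref{sec:quest}.

\section{Notational Conventions}\label{sec:notation}

We put $[n]=\{1,\dots,n\}$ and reserve $i$ for $\sqrt{-1}$. Vectors are
columns, $x\cdot y$ is the dot product, and $\vol$ is Lebesgue measure on
$\R^n$. The empty matrix has determinant $1$. A \textit{parallelepiped} is a
set $A[0,1]^n$, where $A$ is an invertible real $n\times n$ matrix. A
\textit{lattice} is a set $\Lambda=G\Z^n$, where $G$ is an invertible real
$n\times n$ matrix, and its \textit{dual} is
\[\Lambda^*=\{\xi\in\R^n\mid \xi\cdot\lambda\in\Z
\text{ for all }\lambda\in\Lambda\}.\]
Once a vector $\w\in\R^n$ is fixed, we say that a point $q$ \textit{enters} a
set $X\subseteq\R^n$ if $q+\epsilon\w\in X$ for all sufficiently small
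$\epsilon>0$.

\section{Background and Definitions}\label{sec:background}

We use the terminology of~\cite{McD}.

\begin{defi}
A \textit{standard representative matrix} is an $r\times n$ integer matrix
$D=\begin{pmatrix}I_r&M\end{pmatrix}$. Its \textit{full matrix} is
\[\D=\begin{pmatrix}I_r&M\\-M^T&I_{n-r}\end{pmatrix}.\]
Let $L=\D^T\Z^n$ be the group generated by the rows of $\D$. The
\textit{sandpile group} of $D$ is $\Sand(D)=\Z^n/L$.
\end{defi}

\begin{defi}
A \textit{basis} of $D$ is an $r$-element set $B\subseteq[n]$ such that the
columns of $D$ indexed by $B$ have nonzero determinant. The absolute value of
this determinant is the \textit{multiplicity} $m(B)$. The set of all bases is
$\B(D)$.
\end{defi}

The \textit{Fourier transform} of a parallelepiped $P$ is
$F_P(\xi)=\int_P e^{2\pi i\,\xi\cdot x}\,dx$. To compute it, let
$g(t)=\int_0^1e^{2\pi ist}\,ds$. Then $g(0)=1$, and for every real $t$,
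\begin{equation}\label{eq:g}
2\pi i\,t\,g(t)=e^{2\pi it}-1.
\end{equation}
If $P=A[0,1]^n$ and $A$ has columns $a_1,\dots,a_n$, the substitution $x=Ay$
gives
\begin{equation}\label{eq:product}
F_P(\xi)=|\det(A)|\prod_{j=1}^n g(\xi\cdot a_j).
\end{equation}

We need the following standard fact. For $\Lambda=\Z^n$,
see~\cite[Chapter~VII, Section~1]{SW}. The general case follows by a linear
change of variables.

\begin{theorem}[Uniqueness of Fourier series]\label{thm:unique}
Let $\Lambda=G\Z^n$ be a lattice, let $Q=G[0,1)^n$, and let $N$ be a bounded,
measurable, $\Lambda$-periodic function on $\R^n$. If
$\int_QN(x)e^{2\pi i\,\xi\cdot x}\,dx=0$ for every nonzero $\xi\in\Lambda^*$,
then $N$ is almost everywhere equal to its average over $Q$.
\end{theorem}

The next lemma is the classical Fourier criterion for tilings, with the
direction $\w$ used to turn ``almost everywhere'' into ``everywhere''.

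\begin{lemma}\label{lem:count}
Let $\Lambda=G\Z^n$ be a lattice, let $P_1,\dots,P_k$ be parallelepipeds, and
let $\w$ be a vector parallel to none of their facets. Suppose that
$\sum_jF_{P_j}(\xi)=0$ for every nonzero $\xi\in\Lambda^*$. Then, for every
$p\in\R^n$, the number of pairs $(j,q)$ such that $q\in p+\Lambda$ and $q$
enters $P_j$ is
\[c=\frac{\vol(P_1)+\dots+\vol(P_k)}{|\det(G)|}.\]
\end{lemma}

\begin{proof}
Let $N(x)$ be the number of pairs $(j,\lambda)\in[k]\times\Lambda$ with
$x\in P_j-\lambda$. A bounded set meets only finitely many of these
translates, so the $\Lambda$-periodic function $N$ is bounded. Let
$Q=G[0,1)^n$. For $\xi\in\Lambda^*$, we have
\[\int_QN(x)e^{2\pi i\,\xi\cdot x}\,dx
=\sum_{j,\lambda}\int_{P_j\cap(Q+\lambda)}e^{2\pi i\,\xi\cdot x}\,dx
=\sum_jF_{P_j}(\xi).\]
Taking $\xi=0$ shows that $N$ has average $c$. By Theorem~\ref{thm:unique},
$N=c$ almost everywhere.

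The line $p+\R\w$ meets each facet of each translate at most once. Hence, for
small $\delta>0$, the segment $\{p+\epsilon\w\mid 0<\epsilon<\delta\}$ avoids
the boundaries of all translates. It is therefore either contained in
$P_j-\lambda$ or disjoint from it, and it is contained in it exactly when
$p+\lambda$ enters $P_j$. So the number we want is $N(y)$, for any $y$ on the
segment. As $y$ lies on no boundary, $N$ is constant on a neighborhood of $y$.
Thus $N(y)=c$.
\end{proof}

\section{The Fourier Transform of the Tile}\label{sec:tile}

Fix a standard representative matrix $D$. Write column $j$ of $\D$ as
$u_j+v_j$, where $u_j\in\R^r\times\{0\}$ and $v_j\in\{0\}\times\R^{n-r}$. The
block form of $\D$ shows that $u_j-v_j$ is row $j$ of $\D$ when $j\le r$, and
is the negative of row $j$ when $j>r$. In particular,
\begin{equation}\label{eq:inL}
u_j-v_j\in L\qquad\text{for all }j\in[n].
\end{equation}
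For $S\subseteq[n]$, let $A_S$ be the $n\times n$ integer matrix whose column
$j$ is $u_j$ if $j\in S$ and $v_j$ if $j\notin S$.

\begin{lemma}\label{lem:det}
If $S\in\B(D)$, then $\det(A_S)=m(S)^2$. Otherwise, $\det(A_S)=0$.
\end{lemma}

\begin{proof}
Any $r+1$ of the $u_j$ are linearly dependent, as are any $n-r+1$ of the
$v_j$. So $\det(A_S)=0$ unless $|S|=r$. Suppose that $|S|=r$, and let $C$ be
the square submatrix of $D$ with rows $[r]\setminus S$ and columns
$S\setminus[r]$. Expansion along the columns coming from $I_r$ shows that the
maximal minor of $D$ indexed by $S$ is $\pm\det(C)$.

If $j\in S\cap[r]$ or $j\notin S\cup[r]$, then column $j$ of $A_S$ is the
$j$th standard basis vector, so deleting row $j$ and column $j$ preserves the
determinant. After all of these deletions, we are left with
\[\det(A_S)=\det\begin{pmatrix}0&C\\-C^T&0\end{pmatrix}=\det(C)^2.\qedhere\]
\end{proof}

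\begin{defi}[{\cite[Section~5]{McD}}]
For $B\in\B(D)$, let $P(B)=A_B[0,1]^n$. The \textit{tile} of $D$ is
$T(D)=\bigcup_{B\in\B(D)}P(B)$.
\end{defi}

By Lemma~\ref{lem:det}, $P(B)$ is a parallelepiped of volume $m(B)^2$. We now
come to the key computation.

\begin{prop}\label{prop:key}
We have $\sum_{B\in\B(D)}\vol(P(B))=\det(\D)>0$, so $L$ is a lattice.
Moreover,
\[\sum_{B\in\B(D)}F_{P(B)}(\xi)=0\qquad\text{for every nonzero }\xi\in L^*.\]
\end{prop}

\begin{proof}
For $\xi\in\R^n$, let $K(\xi)$ be the $n\times n$ matrix whose column $j$ is
\[g(\xi\cdot u_j)\,u_j+g(\xi\cdot v_j)\,v_j.\]
The determinant is linear in each column, so
\begin{equation}\label{eq:key}
\det(K(\xi))
=\sum_{S\subseteq[n]}\det(A_S)\prod_{j\in S}g(\xi\cdot u_j)
\prod_{j\notin S}g(\xi\cdot v_j)
=\sum_{B\in\B(D)}F_{P(B)}(\xi),
\end{equation}
where the second equality uses Lemma~\ref{lem:det} and~\eqref{eq:product}.
Since $K(0)=\D$ and $[r]$ is a basis, the case $\xi=0$ is the first claim.

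Now let $\xi\in L^*$ be nonzero, and obtain $\xi'$ from $\xi$ by negating the
last $n-r$ entries. Then $\xi'\cdot u_j=\xi\cdot u_j$ and
$\xi'\cdot v_j=-\xi\cdot v_j$. By~\eqref{eq:g}, entry $j$ of
$(\xi')^TK(\xi)$ is
\[(\xi\cdot u_j)\,g(\xi\cdot u_j)-(\xi\cdot v_j)\,g(\xi\cdot v_j)
=\frac{e^{2\pi i\,\xi\cdot u_j}-e^{2\pi i\,\xi\cdot v_j}}{2\pi i}.\]
This is zero, because $\xi\cdot(u_j-v_j)\in\Z$ by~\eqref{eq:inL}. As
$\xi'\ne0$, we conclude that $\det(K(\xi))=0$.
\end{proof}

\begin{exam}\label{ex:plane}
Let $D=\begin{pmatrix}1&3\end{pmatrix}$. Then $L$ is generated by $(1,3)$ and
$(-3,1)$, and the tile consists of the squares $P(\{1\})=[0,1]^2$ and
$P(\{2\})=[0,3]\times[-3,0]$. For $\xi=(s,t)$, we get
\[K(\xi)=\begin{pmatrix}g(s)&3g(3s)\\-3g(-3t)&g(t)\end{pmatrix},\qquad
\det(K(\xi))=g(s)g(t)+9g(3s)g(-3t),\]
with one term for each square. The row vector $(s,-t)$ annihilates $K(\xi)$
when $s+3t$ and $-3s+t$ are integers, that is, when $\xi\in L^*$.
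\end{exam}

\section{From the Tile to the Multijections}\label{sec:multi}

\begin{defi}[{\cite[Section~6]{McD}}]
A \textit{shifting vector} for $D$ is a vector $\w\in\R^n$ that is parallel to
no facet of any $P(B)$. A point of $\R^n$ is a \textit{$\w$-representative} if
it enters $T(D)$, and it is \textit{$\w$-associated} with $B$ if it enters
$P(B)$.
\end{defi}

A point $q$ is a $\w$-representative if and only if it is $\w$-associated with
at least one basis. Indeed, each set $\{\epsilon>0\mid q+\epsilon\w\in P(B)\}$
is an interval by convexity, and if finitely many such intervals cover some
$(0,\delta)$, then one of them has left endpoint $0$.

Fix a shifting vector $\w$. We apply Lemma~\ref{lem:count} first to $L$ and
then to $\Z^n$. The second application recovers the familiar count of integer
points in a half-open parallelepiped.

\begin{prop}\label{prop:one}
For every $p\in\R^n$, there is exactly one pair $(B,q)$ such that
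$B\in\B(D)$, $q\in p+L$, and $q$ is $\w$-associated with $B$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:key}, Lemma~\ref{lem:count} applies to the lattice
$L=\D^T\Z^n$ and the family of all $P(B)$, with $c=1$.
\end{proof}

\begin{prop}\label{prop:fiber}
For every $B\in\B(D)$, exactly $m(B)^2$ points of $\Z^n$ are $\w$-associated
with $B$.
\end{prop}

\begin{proof}
Let $\xi\in\Z^n=(\Z^n)^*$ be nonzero. Since $A_B$ is an invertible matrix with
integer entries, $\xi\cdot a$ is a nonzero integer for some column $a$ of
$A_B$. Then $g(\xi\cdot a)=0$ by~\eqref{eq:g}, so $F_{P(B)}(\xi)=0$
by~\eqref{eq:product}. Thus Lemma~\ref{lem:count} applies to the lattice
$\Z^n$ and the single parallelepiped $P(B)$, with $p=0$ and $c=m(B)^2$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{McDonough~\cite[Theorem~6.10]{McD}}]\label{thm:main}
Let $D$ be a standard representative matrix and let $\w$ be any shifting
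vector for $D$. Each class of $\R^n/L$ contains exactly one
$\w$-representative, and this point is $\w$-associated with exactly one basis.
Let $f_\w:\Sand(D)\to\B(D)$ send each class of $\Sand(D)\subseteq\R^n/L$ to
this basis. Then
\[|f_\w^{-1}(B)|=m(B)^2\qquad\text{for every }B\in\B(D).\]
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:one}. Since $L\subseteq\Z^n$, a
class belongs to $\Sand(D)$ exactly when its $\w$-representative lies in
$\Z^n$. Hence $q\mapsto q+L$ is a bijection from the integer points
$\w$-associated with $B$ to $f_\w^{-1}(B)$. By Proposition~\ref{prop:fiber},
there are $m(B)^2$ such points.
\end{proof}

Summing over $B$ gives Theorem~\ref{thm:mtt}. We also recover the tiling
of~\cite[Section~5]{McD}.

\begin{coro}
The parallelepipeds $P(B)+\lambda$, for $B\in\B(D)$ and $\lambda\in L$, cover
$\R^n$ and have pairwise disjoint interiors.
\end{coro}

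\begin{proof}
A shifting vector exists, since it only has to avoid finitely many
hyperplanes. By Proposition~\ref{prop:one}, each point enters exactly one
$P(B)+\lambda$. A point lies in every closed set that it enters, and it enters
every set of which it is an interior point.
\end{proof}

\begin{exam}
In Example~\ref{ex:plane}, take $\w=(1,1)$. The only integer point
$\w$-associated with $\{1\}$ is $(0,0)$, and those $\w$-associated with
$\{2\}$ form the set $\{0,1,2\}\times\{-3,-2,-1\}$. The isomorphism
$\Sand(D)\to\Z/10\Z$ given by $(a,b)\mapsto 3a-b$ sends the first point to $0$
and the other nine to $1,\dots,9$.
\end{exam}

\section{Signed Tilings}\label{sec:signed}

This section is not needed for Theorem~\ref{thm:main}. We show that once
parallelepipeds are counted with signs, our computation works for arbitrary
vectors $u_j$ and $v_j$.

Let $u_1,\dots,u_n,v_1,\dots,v_n\in\R^n$ be such that the matrix $G$ with
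columns $u_j-v_j$ is invertible, and define $A_S$ as in
Section~\ref{sec:tile}. For each $S\subseteq[n]$ with $\det(A_S)\ne0$, put
\[P(S)=A_S[0,1]^n\qquad\text{and}\qquad
\sigma(S)=(-1)^{n-|S|}\sgn(\det(A_S)).\]
Sums over $S$ below run over these sets.

\begin{theorem}\label{thm:signed}
If $\w$ is parallel to no facet of any $P(S)$, then for every $p\in\R^n$,
\[\sum_S\sigma(S)\,\bigl|\{q\in p+G\Z^n\mid q\text{ enters }P(S)\}\bigr|
=\sgn(\det(G)).\]
\end{theorem}

\begin{proof}
As in~\eqref{eq:key}, the sum $\sum_S\sigma(S)F_{P(S)}(\xi)$ is the
determinant of the matrix with columns
$g(\xi\cdot u_j)u_j-g(\xi\cdot v_j)v_j$. At $\xi=0$, this matrix is $G$.
By~\eqref{eq:g}, multiplying column $j$ on the left by $\xi^T$ gives
$(e^{2\pi i\,\xi\cdot u_j}-e^{2\pi i\,\xi\cdot v_j})/(2\pi i)$, which is zero
for $\xi\in(G\Z^n)^*$. So the determinant vanishes at every nonzero point of
$(G\Z^n)^*$. The proof of Lemma~\ref{lem:count} is unchanged if every
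translate of $P(S)$ is counted with weight $\sigma(S)$, and the resulting
constant is
\[c=\frac{\sum_S\sigma(S)\vol(P(S))}{|\det(G)|}
=\frac{\det(G)}{|\det(G)|}.\qedhere\]
\end{proof}

If $u_j\in\R^r\times\{0\}$ and $v_j\in\{0\}\times\R^{n-r}$ for all $j$, then
only sets of size $r$ occur, and the $A_S$ are the \textit{fragment matrices}
of $G$. In this case, Theorem~\ref{thm:signed} is the main theorem
of~\cite{DM}.

\section{Further Questions}\label{sec:quest}

Theorem~\ref{thm:main} implies that each nontrivial character of the finite
group $\Sand(D)$ sums to zero over the integer $\w$-representatives. Our proof
reaches this conclusion through integrals, because the integral over $P(B)$
has the product formula~\eqref{eq:product}.

\begin{question}
Is there an analogue of~\eqref{eq:key} for the generating function of the
integer $\w$-representatives, from which these finite sums can be seen to
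vanish directly?
\end{question}

\end{document}
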